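\documentclass[letterpaper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage{booktabs,hyperref}
\usepackage{algorithm}
\usepackage[noend]{algorithmic}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\poly}{\mathrm{poly}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Oish}{\widetilde{O}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\E}{\mathbb{E}}
\DeclareMathOperator{\diam}{diam}

\title{Reliable Spanners for General Metrics\\ with Asymptotically Optimal Stretch}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{titlepage}
\maketitle

\begin{abstract}
A spanner of a metric space is $\nu$-reliable if, after any set $B$ of points is deleted, it still approximates the distances among all but $\nu|B|$ of the remaining points. Har-Peled, Mendel and Ol\'ah [SoCG '21] showed that general metrics have reliable spanners with roughly $n^{1+1/k}$ edges and stretch $O(k^2)$. They left open whether the stretch can be $O(k)$, as it is without failures.

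We show that it can, for every fixed $k$. We give a randomized polynomial-time construction with stretch $4k-3+\eps$ and $\Oish(n^{1+1/k})$ edges, with no dependence on the spread of the metric. The guarantee holds even if $B$ is chosen after seeing the spanner. The stretch is optimal up to a constant factor, and for $k=2$ the value $5$ cannot be lowered as long as the size is polynomial in $1/\nu$. When $k$ grows with $n$, a second construction gives stretch $O(k\log k)$. In particular, every metric has a reliable $O(\log n)$-spanner with $n\cdot\poly(\log n)$ edges. The test in our main construction resembles the sampled greedy test that Bodwin, Dinitz and Robelle [SODA '21] introduced for a bounded number of faults.
\end{abstract}
\thispagestyle{empty}
\end{titlepage}

\section{Introduction}

Let $(X,d)$ be a metric space on $n$ points, and let $H$ be a graph on $X$ in which each edge $\{x,y\}$ has length $d(x,y)$. We call $H$ a \emph{$t$-spanner} if its shortest-path distance satisfies
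\[
d_H(x,y)\le t\cdot d(x,y)
\]
for all $x,y\in X$, and we call $t$ the \emph{stretch}. The trade-off between stretch and size is well understood. The greedy algorithm of Alth\"ofer et al.~\cite{ADD93} gives stretch $2k-1$ with $O(n^{1+1/k})$ edges, and this is best possible under the Erd\H{o}s girth conjecture.

\subsection{Reliability}

A sparse spanner can be destroyed by the loss of a single point. One remedy is $f$-vertex fault tolerance, which asks that the stretch bound survive any $f$ deletions. In that model the optimal size is known~\cite{BP19} and can be attained in polynomial time~\cite{BDR21}. But $f$ must be fixed in advance and every point needs more than $f$ neighbors, so the spanner is dense when $f$ is a constant fraction of $n$.

Bose, Dujmovi\'c, Morin and Smid~\cite{BDMS13} proposed to allow any number of failures, and in return to give up on a limited number of surviving points. We use the strong form of their requirement studied by Buchin, Har-Peled and Ol\'ah~\cite{BHO20}.

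\begin{definition}\label{def:reliable}
A graph $H$ on $X$ is a \emph{$\nu$-reliable $t$-spanner} if for every $B\subseteq X$ there is a set $B^+\supseteq B$ with $|B^+|\le(1+\nu)|B|$ such that
\[
d_{H\setminus B}(x,y)\le t\cdot d(x,y)\qquad\text{for all }x,y\in X\setminus B^+.
\]
\end{definition}

The set $B$ is called the \emph{attack}. One graph must withstand every attack, so the adversary is \emph{adaptive}; such spanners are also called deterministic reliable spanners. In the weaker \emph{oblivious} model, $H$ is random, $B$ is fixed beforehand, and $|B^+|$ is bounded only in expectation. (Large sets of \emph{edge} failures, subject to a bound at each vertex, are the subject of a separate line of work~\cite{BHP24,CP26,BL26}.)

Low-dimensional Euclidean point sets have reliable $(1+\eps)$-spanners of near-linear size~\cite{BHO20}. General metrics were first treated by Har-Peled, Mendel and Ol\'ah~\cite{HMO23}; see Table~\ref{tab:prior}. With about $n^{1+1/k}$ edges they obtained stretch $O(k)$ against an oblivious adversary, but only $O(k^2)$ against an adaptive one. Their size bounds also depend on the \emph{spread} $\Phi$, the ratio of the largest distance to the smallest. Filtser and Le~\cite{FL22} removed this dependence in the oblivious model, where they obtained stretch $8k+\eps$. To our knowledge the adaptive bound has not been improved.

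\begin{table}[t]
\centering
\renewcommand{\arraystretch}{1.35}
\begin{tabular}{llll}
\toprule
\textbf{Stretch} & \textbf{Spanner Size} & \textbf{Adversary} & \textbf{Citation}\\
\midrule
$O(k)$ & $n^{1+1/k}\cdot\poly(\log n,\log\Phi)$ & oblivious & \cite{HMO23}\\
$8k+\eps$ & $n^{1+1/k}\cdot\poly(\log n)$ & oblivious & \cite{FL22}\\
$O(k^2)$ & $n^{1+1/k}\cdot\poly(\log n,\log\Phi)$ & adaptive & \cite{HMO23}\\
$4k-3+\eps$ & $n^{1+1/k}\cdot(\log n)^{O(3^k)}$ & adaptive & \textbf{Theorem~\ref{thm:main}}\\
$O(k\log k)$ & $n^{1+1/k}\cdot\poly(\log n)$ & adaptive & \textbf{Theorem~\ref{thm:large}}\\
\bottomrule
\end{tabular}
\caption{\label{tab:prior}Reliable spanners for general $n$-point metrics of spread $\Phi$, for constant $\nu$ and $\eps$.}
\end{table}

The quadratic stretch has a natural source. The construction of~\cite{HMO23} covers the pairs at distance about $r$ by clusters of diameter $O(kr)$ and places an expander on each cluster. An adaptive adversary can delete all points of high degree, so crossing a large cluster takes $\Omega(k)$ hops, and each hop may be as long as the diameter. Each of these two factors of $k$ is necessary on its own. The question left open in~\cite{HMO23} is whether they have to multiply: do reliable spanners obey the same asymptotic trade-off as ordinary spanners?

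\subsection{Our Results and Techniques}

We show that for every fixed $k$ they do.

\begin{theorem}\label{thm:main}
There is a randomized polynomial-time algorithm which, given an $n$-point metric, an integer $k\ge2$ and $\eps,\nu\in(0,1)$, returns a graph with at most
\[
n^{1+1/k}\cdot\left(\frac{\log n}{\eps\nu}\right)^{O(3^k)}
\]
edges that with high probability is a $\nu$-reliable $(4k-3+\eps)$-spanner.
\end{theorem}

The high-probability event covers all attacks at once. For fixed $k,\eps,\nu$ the size is $\Oish(n^{1+1/k})$. At this size the stretch must be at least $k$ (see~\cite{HMO23} or Lemma~\ref{lem:uniform}), and at least $2k-1$ under the girth conjecture. The theorem also covers slowly growing $k$. For fixed $\nu$ and $k\le\frac14\log\log n$, applying it with $2k$ in place of $k$ gives stretch below $8k$ with $O(n^{1+1/k})$ edges.

For larger $k$ the logarithmic factors take over. Our second construction avoids this, at the price of a factor $\log k$ in the stretch. We do not claim a polynomial running time for it.

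\begin{theorem}\label{thm:large}
For every integer $k\ge2$ and every $\nu\in(0,1)$, every $n$-point metric has a $\nu$-reliable $O(k\log k)$-spanner with $n^{1+1/k}\cdot(\nu^{-1}\log n)^{O(1)}$ edges, where the hidden constants are absolute.
\end{theorem}

Taking $k=\Theta(\log n/\log\log n)$ gives stretch $O(\log n)$ with near-linear size. The bound of~\cite{HMO23} in this regime is $O((\log n/\log\log n)^2)$, for metrics of polynomial spread.

One might hope to replace $4k-3$ by the classical $2k-1$. This fails already for $k=2$, where the constant $4k-3=5$ turns out to be the right one.

\begin{theorem}\label{thm:lower}
For infinitely many $n$ there are an $n$-point metric and a value $\nu=n^{-o(1)}$ such that every $\nu$-reliable spanner of stretch less than $5$ has $\Omega(n^2)$ edges.
\end{theorem}

\paragraph{Additional Properties.} The paths in Theorem~\ref{thm:main} have at most $k+2$ edges. For the uniform metric they have at most $k$ edges (Theorem~\ref{thm:single} with $r=1$), so for fixed $k$ and $\nu$ we get stretch $k$ with $O(n^{1+1/k}\log n)$ edges. This is within a factor $O(\log n)$ of the lower bound of~\cite{HMO23}, whose construction with this exponent has stretch $2k-1$.

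\subsubsection{Our Main Construction}

Our construction has a parallel in the fault-tolerant greedy algorithm of Bodwin, Dinitz and Robelle~\cite{BDR21}. Rather than ask whether some fault set makes an edge necessary, they ask how often the edge is necessary in a random sample of the current spanner. They accept the edge if this frequency reaches a threshold, which is set below the probability that the sample avoids any given fault set. A rejected edge is then safe, because some sample both avoids the faults and spans the edge. An accepted edge is new in many samples, so the Moore bound limits the number of accepted edges.

Their samples are random induced subgraphs, which cannot avoid an attack of linear size. Our samples are single walks. Consider the pairs at distance at most $r$. A \emph{fan} is a set of walks that start at a common root $x$, take steps of length at most $2r$, and end at distinct points. Each point $y$ greedily builds a set $Z$ of endpoints, by asking of each nearby fan how often a random walk of the fan ends outside $Z$.
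\begin{itemize}
\item If this frequency is below the threshold, then many of the walks that avoid the attack end in $Z$. A few random edges from $y$ to $Z$ will meet one of them, which connects $y$ to $x$.
\item Otherwise $y$ accepts a \emph{piece} of the fan, consisting of walks with new endpoints. Once $y$ has enough pieces, their roots are joined by a clique, and each root obtains a fan that is $n^{1/k}$ times larger. A fan can grow in this way at most $k-1$ times.
\end{itemize}
The resulting path has at most $k-1$ short edges and only one long edge. This is why the two factors of $k$ add.

The new difficulty is that the adversary sees the fans and can destroy some of them entirely. We spend each walk on at most one piece, which keeps small the number of fans that rely on any one point. So few pieces are destroyed, and a root whose piece survives is given up only if nearly all the other pieces in its clique were destroyed.

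Growth in $k$ levels goes back to Baswana and Sen~\cite{BS07}. Fault-tolerant versions that maintain a family of paths at each vertex were given by Parter~\cite{Par22} and by Parter and Tzalik~\cite{PT25}. Charging the survivors of a nearly destroyed set to its failed members is the shadow argument of~\cite{BHO20}. The construction is in Section~\ref{sec:single}.

\subsubsection{Removing the Spread}

Running this construction at every scale would cost factors of $\log\Phi$. We let each point take part in only polylogarithmically many scales. Every pair that this misses has an endpoint in a large cluster of negligible diameter, and we route it through a fixed subset of that cluster. These subsets are prefixes of a heavy-path order, in the spirit of the left-sided orderings of~\cite{FL22}. The reduction is a black box, and is given in Section~\ref{sec:scales}.

\subsubsection{Our Construction for Large $k$}

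For Theorem~\ref{thm:large} we return to clusters, but choose them so that a random walk with short steps leaves small sets quickly. We sample edges from the powers of this walk. After an attack, a search from a suitable survivor grows by a factor of $n^{1/k}$ per hop, and the $j$th hop from the end needs length only $O(kr/j)$. These lengths sum to $O(rk\log k)$. The clusters are a spectral analogue of Tomon's $\alpha$-maximal graphs~\cite{Tom24}, and we analyze the walk by the spectral profile method~\cite{GMT06}. The proof is in Section~\ref{sec:large}.

\section{Preliminaries and Notation}\label{sec:prelim}

We write $\log$ for the base-two logarithm and $[k]$ for $\{1,\dots,k\}$, and $\Oish$ hides factors polylogarithmic in $n$. The letter $n$ always denotes $|X|$, even when we work in a subset $Y\subseteq X$. We assume that $n$ exceeds a large constant. We also assume that $k\le\log n$, since larger $k$ improves $n^{1/k}$ by only a constant factor. \emph{With high probability} means with probability at least $1-n^{-c}$, for a constant $c$ that we may choose as large as we like.

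We need two Chernoff bounds (see~\cite{DP09}).

\begin{theorem}\label{thm:chernoff}
Let $S$ be a sum of independent $\{0,1\}$-valued random variables. Then $\Pr[S<\E[S]/2]\le e^{-\E[S]/8}$, and $\Pr[S>u]\le2^{-u}$ for every $u\ge6\E[S]$.
\end{theorem}

Most of our work concerns a single distance scale.

\begin{definition}
A graph $H$ on $Y\subseteq X$ is \emph{$(r,t,\theta)$-reliable} if for every $B\subseteq Y$ there is a set $W\subseteq Y$ of at most $\theta|B|$ \emph{lost} points such that $d_{H\setminus B}(x,y)\le tr$ for all $x,y\in Y\setminus(B\cup W)$ with $d(x,y)\le r$.
\end{definition}

Each of our constructions ends by adding random edges. As in the faster algorithm of~\cite{BDR21}, we sample once and take a union bound over all fault sets. This is affordable for attacks of every size, because a larger attack has to defeat more points.

\begin{lemma}\label{lem:sample}
Let $\rho,\theta\in(0,1)$. Suppose that each $y\in Y$ has a list of distributions on $Y$, called its \emph{targets}. Suppose also that for each $B\subseteq Y$ and $y\in Y$ we have fixed at most $n^2$ subsets of $Y$, called the \emph{requests} of $y$ under $B$, each of which has probability at least $\rho$ under some target of $y$.

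Let every $y$ draw $s=\Theta(\rho^{-1}\theta^{-1}\log n)$ independent samples from each of its targets. Call $y$ \emph{unlucky} for $B$ if one of its requests under $B$ contains none of its samples. Then with high probability, every $B\subseteq Y$ has at most $\theta|B|$ unlucky points.
\end{lemma}
\begin{proof}
Take $s=\lceil(\theta^{-1}+c+5)\rho^{-1}\ln n\rceil$. Fix $B$ of size $b$ and let $j=\lfloor\theta b\rfloor+1$. Each point is unlucky with probability at most $n^2e^{-\rho s}\le n^{-1/\theta-c-3}$, independently of the other points. So the probability that at least $j$ points are unlucky is at most
\[
n^j\cdot n^{-j(1/\theta+c+3)}\le n^{-b}\cdot n^{-c-2}.
\]
Now sum over the at most $n^b$ sets of size $b$, and over $0\le b\le n$.
\end{proof}

Whenever we use this lemma we join each point to all of its samples. Loops and repeated edges are discarded. When a nonempty set is used as a target, we mean the uniform distribution on it.

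\section{Linear Stretch at a Single Scale}\label{sec:single}

This section contains the main part of the proof of Theorem~\ref{thm:main}.

\begin{theorem}\label{thm:single}
Let $Y\subseteq X$, $r>0$, $\theta\in(0,1)$ and $a=\lceil24k/\theta\rceil$. In polynomial time we can construct a graph on $Y$ with $O(|Y|\cdot n^{1/k}a^{3^k}\log n)$ edges that with high probability is $(r,4k-3,\theta)$-reliable. The paths that witness this have at most $k$ edges.
\end{theorem}

We use the parameters
\[
D=\lfloor n^{1/k}\rfloor+1,\qquad q_i=a^{3^i},\qquad s_0=1,\qquad m_i=\lceil s_i/q_i\rceil,\qquad s_{i+1}=Dq_im_i.
\]
Note that $q_{i+1}=q_i^3$ and $s_{i+1}\ge Ds_i$. In particular $s_k\ge D^k>n$.

A \emph{walk} with $i$ steps is a sequence of $i+1$ points of $Y$, with repetitions allowed. A \emph{fan} is a set of walks that have the same first point, its \emph{root}, and pairwise distinct last points. Algorithm~\ref{alg:fans} builds a list $\F_i$ of fans at each level $i$. Different entries of a list are treated as different fans, each with its own copies of its walks. Every walk is \emph{unused} when it is created. For a fan $F$ and a set $Z\subseteq Y$, the quantity that the algorithm tests is
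\[
p(F,Z)=\Pr_{w\in F}\left[\,w\text{ is currently unused and ends outside }Z\,\right],
\]
where $w$ is uniform in $F$.

\begin{algorithm}[t]
\caption{Single-Scale Reliable Spanner Algorithm}\label{alg:fans}
\begin{algorithmic}[1]
\REQUIRE Set $Y\subseteq X$, radius $r$, integer $k$, loss parameter $\theta$.
\STATE $H\leftarrow(Y,\emptyset)$, and let $\F_1,\dots,\F_k$ be empty
\STATE Let $\F_0$ contain, for each $x\in Y$, the fan whose only walk is $(x)$
\FOR{$i=0$ \TO $k-1$}
  \FORALL{$y\in Y$}
    \STATE $\Gamma\leftarrow\emptyset$, $Z\leftarrow\emptyset$
    \WHILE{some $F\in\F_i$ with root within distance $r$ of $y$ has $p(F,Z)\ge1/q_i$}
      \STATE Choose a set $Q$ of $m_i$ unused walks of $F$ that end outside $Z$
      \STATE Add $Q$ as a new member of $\Gamma$, and add the last points of its walks to $Z$
      \IF{$|\Gamma|=Dq_i$}
        \STATE Mark the walks in all members of $\Gamma$ as used
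        \STATE Add to $H$ a clique on the roots of the members of $\Gamma$
        \FORALL{$Q\in\Gamma$}
          \STATE Add to $\F_{i+1}$ the fan obtained by prepending the root of $Q$ to every walk in $\bigcup\Gamma$
        \ENDFOR
        \STATE $\Gamma\leftarrow\emptyset$, $Z\leftarrow\emptyset$
      \ENDIF
    \ENDWHILE
    \STATE $Z_i(y)\leftarrow Z$
  \ENDFOR
\ENDFOR
\STATE Add the random edges of Lemma~\ref{lem:sample} with parameters $\rho=1/(Dq_{k-1})$ and $\theta/2$, where the targets of $y$ are the nonempty sets among $Z_0(y),\dots,Z_{k-1}(y)$
\RETURN $H$
\end{algorithmic}
\end{algorithm}

A collection $\Gamma$ that reaches size $Dq_i$ is called a \emph{group} of level $i$, and its members are called \emph{pieces}. The members of the incomplete collection left at the end of a while loop are not pieces, and their walks remain unused.

\begin{lemma}\label{lem:basic}
The algorithm is well defined, and the following hold.
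\begin{enumerate}
\item Every fan in $\F_i$ has $s_i$ walks, each with $i$ steps. Each step either stays in place or follows an edge of $H$ of length at most $2r$.
\item The list $\F_k$ is empty.
\item We have $|Z_i(y)|<Dq_im_i$. At the end of the algorithm, $p(F,Z_i(y))<1/q_i$ for every $F\in\F_i$ whose root is within distance $r$ of $y$.
\end{enumerate}
\end{lemma}
\begin{proof}
We prove the first part by induction on $i$. If $p(F,Z)\ge1/q_i$, then $F$ has at least $\lceil s_i/q_i\rceil=m_i$ eligible walks, so $Q$ can be chosen. Each while loop terminates, because every $Dq_i$ iterations mark new walks as used. The walks in a group have distinct last points, so each new fan has $Dq_im_i=s_{i+1}$ walks. The roots in a group are within distance $r$ of a common point $y$, and hence within distance $2r$ of each other.

The second part holds because a fan has at most $n<s_k$ walks. The third part holds when the while loop for $i$ and $y$ ends, and afterwards the set of unused walks of $F$ can only shrink.
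\end{proof}

The next lemma says that no point is relied on too heavily. The \emph{load} of a point $v$ in a list of fans is $\sum_F\Pr_{w\in F}[w\text{ visits }v]$, where $F$ ranges over the list. It is at least the number of fans in the list that are rooted at $v$. Pieces are fans too, so the definition applies to them.

\begin{lemma}\label{lem:load}
Every point has load at most $q_i/a$ in $\F_i$, and load at most $q_i^2/a$ in the list of pieces of level $i$.
\end{lemma}
\begin{proof}
The load in $\F_0$ is $1=q_0/a$. Suppose that the first bound holds at level $i$. The pieces taken from one fan are disjoint, and each contains at least a $1/q_i$ fraction of its walks. So passing from fans to pieces multiplies the load by at most $q_i$, which gives the second bound.

A walk of a fan in $\F_{i+1}$ consists of its root followed by a walk of a piece. The roots contribute to the load of $v$ the number of pieces rooted at $v$, which is at most $q_i^2/a$. For the rest of the walk, note that a group of $g$ pieces creates $g$ fans, and that each piece supplies exactly a $1/g$ fraction of the walks of each of these fans. So this part contributes at most the load of $v$ in the pieces. The total is at most $2q_i^2/a\le q_{i+1}/a$.
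\end{proof}

Now fix an attack $B\subseteq Y$, and say that a walk \emph{survives} if it avoids $B$. At level $i$, we say that
\begin{itemize}
\item a fan in $\F_i$ is \emph{healthy} if at least a $3/q_i$ fraction of its walks survive,
\item a piece is \emph{live} if at least a $1/q_i$ fraction of its walks survive, and \emph{dead} otherwise, and
\item a group is \emph{weak} if less than a $3/q_i^2$ fraction of its pieces are live.
\end{itemize}
Let $W_0$ be the set of roots of live pieces that belong to weak groups, over all levels.

\begin{lemma}\label{lem:lost}
$|W_0|\le\theta|B|/2$.
\end{lemma}
\begin{proof}
Fix a level $i$. At least half of the walks of a dead piece visit $B$, so the piece contributes at least $1/2$ to the total load of the points of $B$. By Lemma~\ref{lem:load} there are at most $2|B|q_i^2/a$ dead pieces. In a weak group at least half of the pieces are dead, so the number of live pieces is at most $6/q_i^2$ times the number of dead ones. Hence the weak groups of level $i$ contain at most $12|B|/a$ live pieces. There are $k$ levels, and $12k/a\le\theta/2$.
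\end{proof}

We can now prove correctness, size and running time in turn.

\begin{lemma}\label{lem:correct}
With high probability $H$ is $(r,4k-3,\theta)$-reliable, using paths with at most $k$ edges.
\end{lemma}
\begin{proof}
Fix $B$ and a point $x\in Y\setminus(B\cup W_0)$. The fan of $x$ in $\F_0$ is healthy. Let $i$ be the largest level at which $x$ is the root of a healthy fan $F$. By Lemma~\ref{lem:basic} we have $i\le k-1$.

We claim that fewer than $s_i/q_i$ of the surviving walks of $F$ are used. Suppose not. The used walks of $F$ number at most $s_i$ and are partitioned into pieces, so one of these pieces is live. Its group is not weak, since $x\notin W_0$. Consider the fan of $\F_{i+1}$ created for this piece. Its root is $x\notin B$, so the fraction of its walks that survive is at least
\[
\frac{3}{q_i^2}\cdot\frac1{q_i}=\frac3{q_{i+1}}.
\]
This fan is healthy, which contradicts the choice of $i$.

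Now let $y\in Y$ satisfy $d(x,y)\le r$. The fan $F$ has at least $3s_i/q_i$ surviving walks. Fewer than $s_i/q_i$ of them are used, and by Lemma~\ref{lem:basic} fewer than $s_i/q_i$ are unused and end outside $Z_i(y)$. So more than $s_i/q_i$ of them, and hence at least $m_i$, end in $Z_i(y)$. Let $R(x,y)\subseteq Z_i(y)$ be the set of their last points. These points are distinct, so
\[
\frac{|R(x,y)|}{|Z_i(y)|}\ge\frac{m_i}{Dq_im_i}\ge\rho.
\]

Take the sets $R(x,y)$, over all such $x$, as the requests of $y$ under $B$. They are determined by $B$ and by the deterministic part of the algorithm, so Lemma~\ref{lem:sample} applies. With high probability every $B$ has at most $\theta|B|/2$ unlucky points. Let $W$ consist of these points together with $W_0$. Then $|W|\le\theta|B|$ by Lemma~\ref{lem:lost}.

Finally, let $x,y\in Y\setminus(B\cup W)$ with $d(x,y)\le r$. Some sample $z$ of $y$ lies in $R(x,y)$. There is a surviving walk from $x$ to $z$ with $i$ steps and length at most $2ir$. Either $z=y$, or $H$ contains the edge $\{z,y\}$, whose length is at most $(2i+1)r$ by the triangle inequality. So $H\setminus B$ contains a path from $x$ to $y$ with at most $i+1\le k$ edges and length at most $(4i+1)r\le(4k-3)r$.
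\end{proof}

\begin{lemma}\label{lem:size}
$|E(H)|=O(|Y|\cdot n^{1/k}a^{3^k}\log n)$.
\end{lemma}
\begin{proof}
Since $\F_k$ is empty, groups occur only at levels $i\le k-2$. By Lemma~\ref{lem:load} there are at most $|Y|q_i^2/a$ pieces of level $i$, and each accounts for at most $Dq_i$ clique edges. So the number of clique edges is at most $\sum_{i\le k-2}|Y|Dq_{i+1}/a\le|Y|Dq_{k-1}$. Each point also has at most $k$ targets, and draws $O(Dq_{k-1}\theta^{-1}\log n)$ samples from each. The bound follows from $D\le2n^{1/k}$ and $kq_{k-1}/\theta\le aq_{k-1}\le a^{3^k}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:single}]
If $q_{k-1}>n$, the complete graph on $Y$ meets the size bound and we return it. Otherwise we run Algorithm~\ref{alg:fans}, and by Lemmas~\ref{lem:correct} and~\ref{lem:size} only the running time remains. By Lemma~\ref{lem:load}, each level has at most $n^2$ fans and $n^3$ pieces. Each fan has at most $n$ walks, and each incomplete collection has at most $n$ members. So there are polynomially many iterations, and in each of them all the values $p(F,Z)$ can be computed exactly in polynomial time. The number of samples is polynomial because $1/\theta\le q_{k-1}\le n$.
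\end{proof}

\section{From One Scale to All Scales}\label{sec:scales}

We now combine single-scale graphs into a spanner whose size does not depend on the spread.

\begin{lemma}\label{lem:reduction}
Let $1\le t\le n$ and $\eps,\nu\in[n^{-2},1)$. There is a $\theta\in(0,1)$ with $1/\theta=O(\eps^{-1}\nu^{-2}\log^2n)$ for which the following holds. Suppose that for every $Y\subseteq X$ and $r>0$ there is an $(r,t,\theta)$-reliable graph on $Y$ with at most $\Delta|Y|$ edges. Then $X$ has a $\nu$-reliable $(1+\eps)t$-spanner with
\[
O\left(\theta^{-1}n\,(\Delta+\nu^{-2}\log n)\right)
\]
edges. It can be built from polynomially many of these graphs in polynomial time, with high probability.
\end{lemma}

\subsection{Light Points and Anchors}

For $r>0$, let $C_r(x)$ be the connected component of $x$ in the graph that joins all pairs at distance at most $r$. Its diameter is at most $nr$. We call these sets \emph{clusters}. They form a laminar family that contains $X$ and all singletons, so they are the nodes of a rooted tree, and there are fewer than $2n$ of them. Put
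\[
\kappa=\frac{\eps}{2(t+2)n},\qquad\sigma=\frac{\nu}{20}.
\]

The \emph{scales} are the numbers $r_j=(1+\eps)^j$ for $j\in\mathbb Z$. A point $x$ is \emph{light} at scale $r$ if $|C_{\kappa r}(x)|\le|C_r(x)|/2$, and \emph{heavy} otherwise. If $C_r(x)$ contains a point $y$ that is heavy at scale $r$, then its heavy points are exactly those of the cluster $C_{\kappa r}(y)$. We call this cluster the \emph{heavy part} of $C_r(x)$ at scale $r$.

Order $X$ by a depth-first traversal of the cluster tree that always visits a largest child first. The \emph{anchor} $A(C)$ of a cluster $C$ consists of its first $\lceil(1+\sigma)^j\rceil$ points, where $j$ is the largest integer with $(1+\sigma)^j\le|C|$. Thus $A(C)\subseteq C$ and $|A(C)|\ge(1-\sigma)|C|$.

\begin{lemma}\label{lem:few}
Each point is light at $O(\eps^{-1}\log^2n)$ scales. The clusters that contain it have $O(\nu^{-1}\log^2n)$ distinct anchors.
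\end{lemma}
\begin{proof}
Let $h=\lceil\log_{1+\eps}(1/\kappa)\rceil=O(\eps^{-1}\log n)$. If $x$ is light at scale $r_j$, then $|C_{r_j}(x)|\ge2|C_{r_{j-h}}(x)|$. This can happen for at most $\log n$ indices $j$ in each residue class modulo $h$.

Each cluster is an interval of the order, so an anchor is determined by its first point and its size. There are $O(\sigma^{-1}\log n)$ possible sizes. As we climb the tree from $\{x\}$, the first point of the current cluster changes only when we leave a child that was not visited first, and then the size of the cluster at least doubles. So at most $1+\log n$ first points occur.
\end{proof}

\subsection{The Construction and Analysis}

\begin{proof}[Proof of Lemma~\ref{lem:reduction}]
Let $\tau=O(\eps^{-1}\nu^{-1}\log^2n)$ be the sum of the two bounds in Lemma~\ref{lem:few}, and let $\theta=\nu/(4\tau)$. The spanner is the union of the following.
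\begin{enumerate}
\item For each scale $r$, an $(r,t,\theta)$-reliable graph on the points that are light at $r$.
\item For each distinct anchor $A$ with $|A|\ge2$, a $(\diam A,t,\theta)$-reliable graph on $A$.
\item The random edges of Lemma~\ref{lem:sample}, with parameters $\rho=\sigma$ and $\nu/2$. The targets of $x$ are the anchors of the clusters that contain $x$ and, for each scale $r$ at which $x$ is light, the anchor of the heavy part of $C_r(x)$, if there is one.
\end{enumerate}
Each point belongs to at most $\tau$ of the graphs in the first two items and has at most $\tau$ targets. This gives the size bound. A scale $r$ has a light point only if some distance lies in $(\kappa r,r]$, so the relevant scales can be listed in polynomial time.

Fix an attack $B$. Let $B_1$ consist of $B$ and of all points lost in the graphs of the first two items, where a graph on $Y$ is attacked by $B\cap Y$. Then $|B_1\setminus B|\le\theta\tau|B|=\nu|B|/4$.

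Call a cluster $C$ \emph{ruined} if $|C\setminus B_1|<2\sigma|C|$, and let $B_2$ be the union of $B_1$ and all ruined clusters. A ruined cluster has $|C\setminus B_1|\le4\sigma|C\cap B_1|$, and the maximal ruined clusters are disjoint. Hence
\[
|B_2\setminus B_1|\le4\sigma|B_1|\le5\sigma|B|=\nu|B|/4.
\]

If $C$ is not ruined, then $|A(C)\setminus B_1|\ge\sigma|C|\ge\sigma|A(C)|$. Let each point request $A\setminus B_1$ for each of its targets $A$ that satisfies $|A\setminus B_1|\ge\sigma|A|$. These requests do not depend on the samples of the third item. Let $B^+$ consist of $B_2$ and the unlucky points. By Lemma~\ref{lem:sample}, with high probability $|B^+|\le(1+\nu)|B|$ for every $B$.

Now take distinct $x,y\notin B^+$, and let $r$ be the scale with $r/(1+\eps)<d(x,y)\le r$. Then $C_r(x)=C_r(y)$. The two points are not both heavy, because the heavy part has diameter at most $n\kappa r<r/2<d(x,y)$. If both are light, the first item gives a path of length at most $tr\le(1+\eps)t\cdot d(x,y)$ that avoids $B$.

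Otherwise, say that $x$ is light and $y$ is heavy, and let $C=C_{\kappa r}(y)$. This cluster is not ruined, since $y\notin B_2$. Both points have $A(C)$ as a target and neither is unlucky. So $x$ has a sample $z\in A(C)\setminus B_1$, and $y$ has a sample $z'\in A(C)\setminus B_1$. The second item connects $z$ to $z'$ by a path of length at most $t\diam C$ that avoids $B$. The whole path from $x$ to $y$ has length at most
\[
d(x,y)+(t+2)\diam C\le d(x,y)+\eps r/2\le(1+\eps)\,d(x,y).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $\eps<1/n$, $\nu<1/n$ or $k>\log n$, return the complete graph. Otherwise apply Lemma~\ref{lem:reduction} with $t=4k-3$ and with $\eps/(4k)$ in place of $\eps$, using the graphs of Theorem~\ref{thm:single}. There are polynomially many of these graphs, so with high probability they are all reliable. The stretch is at most $4k-3+\eps$, and each path has at most $k+2$ edges. Both $1/\theta$ and $a$ are polynomial in $\log n/(\eps\nu)$, which gives the size bound.
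\end{proof}

\section{A Construction for Large $k$}\label{sec:large}

In view of Lemma~\ref{lem:reduction}, we again work at a single scale. Fix $Y\subseteq X$, $r>0$ and $2\le k\le\log n$.

\subsection{Cores}

\begin{lemma}\label{lem:cores}
There is a list of at most $n^2$ sets $U\subseteq Y$, called \emph{cores}, with the following properties. Each core $U$ has a set of \emph{clients} that contains $U$, a distribution $\pi$ on $U$, and distributions $\omega_1,\dots,\omega_k$ on $U\times U$.
\begin{enumerate}
\item For all distinct $x,y\in Y$ with $d(x,y)\le r$, some core contains $x$ and has $y$ as a client.
\item Each point is a client of at most $\tau=O(k^2n^{4/k}\log^2n)$ cores. The clients of a core are within distance $(2k+2)r$ of each other.
\item $\pi(v)\ge1/(2k|U|)$ for all $v\in U$.
\item For each $\ell\in[k]$, the pairs in the support of $\omega_\ell$ are at distance at most $4\ell r$, and every $A\subseteq U$ satisfies
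\[
\pi(A)^2\le\omega_\ell(A\times A)\le2\pi(A)\left(2k\sqrt{\pi(A)}\right)^{\ell/k}.
\]
\end{enumerate}
\end{lemma}
\begin{proof}
We work in phases. At the start of a phase, let $E$ be the set of ordered pairs $(x,y)$ for which the first property is required but does not yet hold. We view $E$ as a directed graph and stop when it is empty.

\emph{The matrix of a phase.} There is a power of two $b$ such that the points with out-degree in $[b,2b)$ account for at least $|E|/(1+\log n)$ pairs. Let $L$ be the set of these points. Keep exactly $b$ outgoing pairs at each point of $L$, and call the result $E'$. Then $|E'|=b|L|\ge|E|/(2+2\log n)$. Let $\deg(y)$ be the in-degree of $y$ in $E'$, and for $x,x'\in L$ put
\[
T(x,x')=\frac1b\sum_{y\,:\,(x,y),(x',y)\in E'}\frac1{\deg(y)}.
\]
The matrix $T$ is symmetric, stochastic and positive semidefinite, and $T(x,x')>0$ implies $d(x,x')\le2r$. For nonempty $S\subseteq L$, write $T[S]$ for the principal submatrix on $S$ and $\lambda(S)$ for its largest eigenvalue.

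\emph{Choosing the cores.} Start with $S=L$, and repeat the following while $|S|\ge|L|/2$. Since $T$ is positive semidefinite and fixes the all-ones vector, we have $\one_S^\top T\one_S\ge|S|^2/|L|$. So $\lambda(S)\ge1/2$, and $T[S]^k$ has trace at least $2^{-k}$. Choose $x_0\in S$ with $T[S]^k(x_0,x_0)\ge2^{-k}/n$, and let $U_0$ be the set of points of $S$ within distance $kr$ of $x_0$. Every closed walk that contributes to this entry stays in $U_0$, so $\lambda(U_0)\ge n^{-1/k}/2$.

Let $U$ be a nonempty subset of $U_0$ that maximizes $\lambda(U)/|U|^{1/k}$. Declare $U$ a core and remove it from $S$. Writing $N=|U|$ and $\lambda=\lambda(U)$, we have
\begin{equation}\label{eq:maximal}
\lambda\ge n^{-2/k}/2,\qquad\text{and}\qquad\lambda(A)\le\lambda\cdot(|A|/N)^{1/k}\quad\text{for all nonempty }A\subseteq U.
\end{equation}

\emph{Property 3.} Let $\psi$ be a nonnegative unit eigenvector of $T[U]$ with eigenvalue $\lambda$, and put $\pi(v)=\psi_v^2$. The property is trivial if $N=1$. Otherwise, let $\psi'$ be $\psi$ with coordinate $v$ set to zero. Then $\|\psi'\|\le1$ and
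\[
\psi'^\top T[U]\psi'=\lambda-2\lambda\psi_v^2+T(v,v)\psi_v^2\ge\lambda(1-2\psi_v^2).
\]
Applying~\eqref{eq:maximal} to $U\setminus\{v\}$ gives $1-2\psi_v^2\le(1-1/N)^{1/k}\le1-1/(kN)$, as required.

\emph{Properties 1 and 2.} Put $\gamma=n^{-2/k}/(8k)$, and let $\deg_U(y)$ be the number of pairs $(x,y)\in E'$ with $x\in U$. The clients of $U$ are its own points and all points $y$ with $\deg_U(y)\ge\gamma\deg(y)>0$. They are all within distance $(k+1)r$ of $x_0$. By positive semidefiniteness, property~3 and~\eqref{eq:maximal},
\[
\frac1b\sum_{y\,:\,\deg(y)>0}\frac{\deg_U(y)^2}{\deg(y)}=\one_U^\top T\one_U\ge\lambda\Big(\sum_{v\in U}\psi_v\Big)^2\ge\frac{\lambda N}{2k}\ge2\gamma N.
\]
Since $\sum_y\deg_U(y)=bN$, the non-clients contribute at most $\gamma N$ to the left side. A client $y$ contributes at most $\deg_U(y)/b$. So at least $\gamma bN$ pairs of $E'$ lead from $U$ to its clients, and the first property now holds for them.

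The cores of a phase are disjoint and cover at least half of $L$. So the phase removes an $\Omega(\gamma/\log n)$ fraction of $E$, and there are $O(\gamma^{-1}\log^2n)$ phases. In each phase a point is a client of at most $1+1/\gamma$ cores, which gives the bound on $\tau$. Every core removes a new pair from $E$, so there are at most $n^2$ cores.

\emph{Property 4.} For $u,v\in U$ let $P(u,v)=T(u,v)\psi_v/(\lambda\psi_u)$. This is a Markov chain that is reversible with respect to $\pi$ and has its eigenvalues in $[0,1]$. Put $\omega_\ell(u,v)=\pi(u)P^{2\ell}(u,v)$. Each step of $P$ has length at most $2r$, which gives the distance bound.

For the rest of the proof, inner products and norms are taken in $L^2(\pi)$. If $g$ is supported on $J\subseteq U$, then~\eqref{eq:maximal} and property~3 give
\begin{equation}\label{eq:fk}
\langle g,Pg\rangle=\frac1\lambda\sum_{u,v\in J}T(u,v)\,\psi_ug(u)\,\psi_vg(v)\le\left(\frac{|J|}N\right)^{1/k}\|g\|^2\le(2k\pi(J))^{1/k}\|g\|^2.
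\end{equation}
Fix a nonempty $A\subseteq U$. Put $\mu=\pi(A)$ and $f_j=P^j\one_A$. Each $f_j$ is nonnegative and has mean $\mu$, so $\omega_\ell(A\times A)=\|f_\ell\|^2\ge\mu^2$.

Put $\xi=2k\sqrt\mu$. The upper bound is trivial if $\xi>1$, so suppose that $\xi\le1$. Write $f_j=g+h$, where $h=\min\{f_j,\sqrt\mu\}$. By Markov's inequality, the support of $g$ has measure at most $\sqrt\mu$. Using $P^2\preceq P$, then~\eqref{eq:fk}, and then $0\le g\le f_j$, we get
\[
\|f_{j+1}\|^2\le\langle f_j,Pf_j\rangle=\langle g,Pg\rangle+\langle h,Pg\rangle+\langle f_j,Ph\rangle\le\xi^{1/k}\|f_j\|^2+2\mu^{3/2}.
\]
Since $\|f_0\|^2=\mu$, it follows that $\|f_\ell\|^2\le\mu(\xi^{\ell/k}+2\ell\sqrt\mu)$. Finally, $2\ell\sqrt\mu\le\xi\le\xi^{\ell/k}$.
\end{proof}

\subsection{The Construction and Analysis}

We do not need to connect most of the survivors of a core directly. It is enough to connect one set of noticeable measure, because Lemma~\ref{lem:sample} then attaches almost every client to that set.

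\begin{lemma}\label{lem:hub}
Let $U$ be a core, let $\sigma\in(0,1)$, and let $D$ be an integer with $D\ge n^{1/k}$ and $D\ge300k^2\sigma^{-1}\log n$. There is a graph $H_U$ on $U$ with at most $kD^3|U|$ edges and the following property. Every $S\subseteq U$ with $|S|\ge\sigma|U|$ contains a set $R$ with $\pi(R)\ge D^{-8}$ whose points are within distance $O(rk\log k)$ of each other in the induced subgraph $H_U[S]$.
\end{lemma}
\begin{proof}
Put $N=|U|$, $M=D^3N$ and $\beta=\sigma/(4k^2)$, and note that $D>52/\beta$. For each $\ell\in[k]$, draw $M$ independent pairs from $\omega_\ell$. We call them \emph{$\ell$-pairs}, and together they form the edges of $H_U$. Let $e_\ell(A)$ be the number of $\ell$-pairs with both ends in $A$, counting loops and repetitions. We claim that with positive probability the following hold for all $\ell\in[k]$ and all nonempty $A\subseteq U$:
\begin{align}
e_\ell(A)&\ge M\beta\pi(A)/2\qquad\text{if }\pi(A)\ge\beta,\label{eq:many}\\
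e_\ell(A)&\le M\pi(A)\left(12\left(2k\sqrt{\pi(A)}\right)^{\ell/k}+D^{-2}\right).\label{eq:few}
\end{align}
By property~4 and Theorem~\ref{thm:chernoff}, the total failure probability of~\eqref{eq:many} is at most $k2^Ne^{-M\beta^2/8}<1/2$. By property~3 we have $M\pi(A)D^{-2}\ge D|A|/(2k)\ge4|A|\log n$. So the right side of~\eqref{eq:few} is at least $6\E[e_\ell(A)]+4|A|\log n$, and the total failure probability of~\eqref{eq:few} is at most $k\sum_{j\ge1}n^jn^{-4j}<1/2$. Fix an outcome in which both hold.

Let $S$ be given. By property~3, $\pi(S)\ge\sigma/(2k)$. We first prune $S$. While there are $v$ and $\ell$ such that $v$ is an end of fewer than $M\beta\pi(v)/2$ of the $\ell$-pairs inside the current set, delete $v$ and assign it to $\ell$. If the set $S_\ell$ of points assigned to $\ell$ is nonempty, then $e_\ell(S_\ell)<M\beta\pi(S_\ell)/2$, since each of its pairs is counted when its first end is deleted. So $\pi(S_\ell)<\beta$ by~\eqref{eq:many}. The deleted points therefore have measure less than $k\beta=\sigma/(4k)$, and a nonempty set $S'$ remains.

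Next we show that small subsets of $S'$ grow. Let $A\subseteq S'$ be nonempty with $\pi(A)\le D^{-j}$, where $j\ge8$. Put $\ell=\lceil8k/j\rceil\in[k]$, and let $A^+$ consist of $A$ and the points of $S'$ that are joined to $A$ by an $\ell$-pair. The pruning guarantees that $e_\ell(A^+)\ge M\beta\pi(A)/4$. Suppose that $\pi(A^+)<D\pi(A)$. Since $2k\le\sqrt D$, we then have $2k\sqrt{\pi(A^+)}\le D^{1-j/2}\le D^{-j/4}$. Now~\eqref{eq:few} gives
\[
e_\ell(A^+)\le13M\pi(A^+)D^{-2}<13M\pi(A)/D<M\beta\pi(A)/4,
\]
a contradiction. So $\pi(A^+)\ge D\pi(A)$.

Start with $A=\{w\}$ for any $w\in S'$, so that $\pi(A)\ge1/(2kN)\ge D^{-(k+1)}$. As long as $j=\lfloor\log_D(1/\pi(A))\rfloor$ is at least $8$, replace $A$ by $A^+$. Each replacement decreases $j$, so we end with a set $R$ of measure greater than $D^{-8}$. In $H_U[S]$, the distance from $w$ to any point of $R$ is at most
\[
\sum_{j=8}^{k+1}4r\left\lceil\frac{8k}j\right\rceil=O(rk\log k).\qedhere
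\]
\end{proof}

\begin{lemma}\label{lem:single-large}
For every $\theta\in(0,1)$ there is an $(r,O(k\log k),\theta)$-reliable graph on $Y$ with at most $|Y|\cdot(n^{1/k}\theta^{-1}\log n)^{c_0}$ edges, where $c_0$ is an absolute integer constant.
\end{lemma}
\begin{proof}
Take the cores of Lemma~\ref{lem:cores}. Put $\sigma=\theta/(4\tau)$, and let $D$ be the smallest integer allowed by Lemma~\ref{lem:hub}. Take the union of the graphs $H_U$. Then add the random edges of Lemma~\ref{lem:sample} with parameters $\rho=D^{-8}$ and $\theta/2$, where every client of a core has the distribution $\pi$ of that core as a target. The number of edges is
\[
O\left(|Y|\,\tau\,(kD^3+D^8\theta^{-1}\log n)\right),
\]
and $k$, $\tau$ and $D$ are all polynomial in $n^{1/k}\theta^{-1}\log n$.

Fix $B\subseteq Y$. If a core has $|U\setminus B|<\sigma|U|$, declare the points of $U\setminus B$ lost. There are at most $2\sigma|U\cap B|$ of them, so over all cores we lose at most $2\sigma\tau|B|=\theta|B|/2$ points. For every other core, let all its clients request the set $R$ that Lemma~\ref{lem:hub} gives for $S=U\setminus B$. By Lemma~\ref{lem:sample} we can fix the samples so that every $B$ has at most $\theta|B|/2$ unlucky points. Declare these lost as well.

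Let $x,y\in Y\setminus B$ be distinct points that are not lost and satisfy $d(x,y)\le r$. Take a core that contains $x$ and has $y$ as a client. Since $x$ is not lost, this core has a set $R$. Both $x$ and $y$ have a sample in $R$, at distance at most $(2k+2)r$. The two samples are joined by a path of length $O(rk\log k)$ that avoids $B$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:large}]
If $\nu<1/n$, take the complete graph. Otherwise use Lemma~\ref{lem:single-large} with $k'=\min\{c_0k,\lfloor\log n\rfloor\}$ in place of $k$. Then $n^{c_0/k'}=O(n^{1/k})$ and $k'\log k'=O(k\log k)$. Now apply Lemma~\ref{lem:reduction} with $\eps=1/2$.
\end{proof}

\section{Lower Bounds}\label{sec:lower}

Our claim of asymptotic optimality rests on the following bound of Har-Peled, Mendel and Ol\'ah. We include a short proof.

\begin{lemma}[\cite{HMO23}]\label{lem:uniform}
For $\nu\le1$, every $\nu$-reliable $t$-spanner of the uniform metric on $n$ points has $\Omega(n^{1+1/t})$ edges.
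\end{lemma}
\begin{proof}
Let $\Delta$ be the average degree. The spanner is connected, so $\Delta\ge1$. Attack the points of degree greater than $8\Delta$, of which there are at most $n/8$. At least $3n/4$ points lie outside $B^+$, and they are within $t$ hops of each other in a graph of maximum degree at most $8\Delta$. Hence $(9\Delta)^t\ge3n/4$.
\end{proof}

Theorem~\ref{thm:lower} uses graphs that decompose into large induced matchings. These are a familiar source of lower bounds for sparsification under failures (see, e.g.,~\cite{AB19}). We need the following construction.

\begin{theorem}[Alon, Moitra and Sudakov~\cite{AMS12}]\label{thm:ams}
For infinitely many $N$ there is an $N$-vertex graph with $\binom N2-o(N^2)$ edges whose edge set is a disjoint union of induced matchings, each of size $N^{1-o(1)}$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Let $G$ be the bipartite double cover of this graph. It has $n=2N$ vertices and $\Omega(n^2)$ edges, and these edges are partitioned into induced matchings of size at least $m=n^{1-o(1)}$. Let the distance between two distinct vertices be $1$ if they are adjacent, $2$ if they are on the same side, and $3$ otherwise. This is a metric. Put $\nu=m/(2n)$, and let $H$ be a $\nu$-reliable spanner of stretch less than $5$.

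Take one of the matchings $M$ and attack every point outside it. At most $\nu n\le|M|/2$ survivors belong to $B^+$, so at least half of the edges $\{x,y\}\in M$ have both ends outside $B^+$. Since $M$ is induced, every other survivor $z$ satisfies $d(x,z)+d(z,y)=5$. So $H$ must contain the edge $\{x,y\}$ itself. Summing over the matchings, $H$ contains at least half of the edges of $G$.
\end{proof}

\section{Conclusion and Open Questions}

We have shown that, for every fixed $k$, withstanding an adaptive attack of arbitrary size costs a factor of about two in stretch and a polylogarithmic factor in size, compared with the classical greedy spanner. For unrestricted $k$ the cost in stretch is a factor $O(\log k)$.

We do not know whether this factor is needed. The overhead in Theorem~\ref{thm:main} comes from the recurrence $q_{i+1}=q_i^3$: a smaller threshold produces more pieces, more pieces raise the load, and a higher load forces a smaller threshold at the next level. Is stretch $O(k)$ possible with $n^{1+1/k}\cdot\poly(\nu^{-1}\log n)$ edges, for a polynomial that does not depend on $k$?

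The exact stretch is also open. Theorems~\ref{thm:main} and~\ref{thm:lower} determine it for $k=2$, up to an arbitrarily small $\eps$, when the size is polynomial in $1/\nu$. For $k\ge3$ it lies between $2k-1$ and $4k-3+\eps$, assuming the girth conjecture. Theorem~\ref{thm:lower} uses a subconstant $\nu$, and the answer for constant $\nu$ might be different.

Finally, the cores of Section~\ref{sec:large} are defined by a maximization over all subsets. It would be useful to find them in polynomial time, and also to derandomize Lemma~\ref{lem:sample}, which is the only random step behind Theorem~\ref{thm:main}.

\end{document}
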